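\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,bbm,enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal criteria for comparing partition functions]{Optimal criteria for comparing partition functions in a space-time random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

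\begin{abstract}
Junk proved that adding an independent process to the underlying walk increases the partition function in concave order, in every shift invariant environment. We show that this convolution condition is also necessary. For the free energy of the random polymer model we find a strictly weaker condition that is necessary and sufficient for aperiodic walks. It gives monotonicity for lazy walks and for discrete Gaussian steps. Junk conjectured that majorization suffices for symmetric unimodal steps. We show that this fails even for the quenched free energy in a bounded i.i.d.\ environment, although in i.i.d.\ environments the conjectured inequality does hold for all positive integer moments.
\end{abstract}

\maketitle

\section{A motivating example}\label{sec:intro}

Attach random weights $\xi(s,i)\geq0$ to the sites of $\N\times\Z$. For a random walk $X$ with step distribution $p$, started at the origin, consider the partition function
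\begin{align}\label{eq:Z}
Z^p_t\coloneqq E^p\Big[\prod_{s=1}^t\xi(s,X_s)\Big]=\sum_{x_0=0,\,x_1,\dots,x_t}\ \prod_{s=1}^tp(x_s-x_{s-1})\,\xi(s,x_s).
\end{align}
Our example is the lazy walk $\ell_a=(\frac a2,1-a,\frac a2)$ with steps in $\{-1,0,1\}$. The parameter $a$ plays the role of a jump rate. As it grows from $0$ to $\frac23$ the three steps become more equally likely, and one may guess that the partition function fluctuates less.

The known tool for such questions is a theorem of Junk \cite[Theorem 3.1 and Corollary 3.2]{junk}. If $p=q*\rho$ for a probability measure $\rho$, then in every shift invariant, integrable environment
\begin{align}\label{eq:cv}
\E[f(Z^q_t)]\leq\E[f(Z^p_t)]\quad\text{ for all concave }f.
\end{align}
This does not compare $\ell_a$ with $\ell_b$ for $0<a<b<1$, because equal finite supports force $\rho=\delta_0$. Junk asked for the optimal hypothesis. He conjectured \cite[Conjecture 5.2]{junk} that for symmetric unimodal steps it is enough that $q$ majorizes $p$, which would cover all $a\leq b\leq\frac23$.

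However, let $\xi(1,i)=1+\tau(-1)^i$ with a uniform random sign $\tau$, and let all other weights equal one. This environment is shift invariant, and
\begin{align}\label{eq:parity}
Z_t^{\ell_{1/2}}=1\qquad\text{while}\qquad Z_t^{\ell_{2/3}}=1-\tau/3.
\end{align}
So the conjecture fails as stated. This observation leaves the optimal hypothesis undetermined. It also says nothing about i.i.d.\ environments, which are the main case of interest. We prove the following.
\begin{itemize}
\item The convolution condition is necessary for \eqref{eq:cv}. This holds in the general framework of \cite{junk}, in discrete or continuous time (Theorem \ref{thm:conv}).
\item The free energy, the moments of order at most two and the weak disorder property are monotone under a strictly weaker condition, which for the free energy is again optimal (Theorem \ref{thm:log}). In the example it holds for $a\leq b\leq\frac12$, and the value $\frac12$ is sharp.
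\item In i.i.d.\ environments, majorization of symmetric unimodal steps orders all positive integer moments (Theorem \ref{thm:integer}). It does not order the quenched free energy, nor any annealed Lyapunov exponent of order $r\in(0,1)$ (Theorem \ref{thm:counter}).
\end{itemize}
The two criteria are proved in Section \ref{sec:main} and applied in Section \ref{sec:app}. Section \ref{sec:iid} treats i.i.d.\ environments, and Section \ref{sec:outlook} lists what remains open. Related work is discussed next to the corresponding results.

\section{Notation}\label{sec:notation}

We use the framework of \cite{junk}. Time is $T=\N$ or $T=\R_+$. Space is a group $S$, written additively but possibly non-commutative, which we take to be locally compact, Hausdorff and second countable. The c\`adl\`ag paths $T\to S$ form a group $\Sigma$ under pointwise addition, equipped with the cylinder sigma field. We write $\M(\cdot)$ for the set of probability measures on a space.

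\begin{definition}
A \textbf{model} consists of a probability space $(\Omega,\mathcal F,\P)$, measurable bijections $\theta^x\colon\Omega\to\Omega$, $x\in\Sigma$, that preserve $\P$, and a measurable function $F\colon\Omega\times\Sigma\to\R_+$ with
\[
F(\omega,x+y)=F(\theta^y\omega,x)\qquad\text{and}\qquad\E[F(\omega,0)]<\infty.
\]
The \textbf{partition function} of $P^k\in\M(\Sigma)$ is $Z^k(\omega)\coloneqq\int F(\omega,x)P^k(\dd x)$.
\end{definition}

Note that $\E[Z^k]=\E[F(\omega,0)]$ does not depend on $P^k$. For probability measures on a group, $\mu*\rho$ is the law of $X+Y$ with $X\sim\mu$ and $Y\sim\rho$ independent. We write $\mu_2\preceq_*\mu_1$ if $\mu_2=\mu_1*\rho$ for some probability measure $\rho$. We write $Z^1\preceq_{cv}Z^2$ if $\E[f(Z^1)]\leq\E[f(Z^2)]$ for all concave $f$.

\begin{example}
In the random polymer model $T=\N$ and $S=\Z^d$. The environment is a field $\xi\geq0$ (called $1+\omega$ in \cite{junk}), and
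\[
(\theta^x\xi)(s,i)=\xi(s,i+x_s),\qquad F_t(\xi,x)=\prod_{s=1}^t\xi(s,x_s).
\]
We call $\P$ \textbf{admissible} if this defines a model for every $t$. For instance, it suffices that the layers $\xi(s,\cdot)$ are independent, stationary and integrable. The walk with steps $p\in\M(\Z^d)$ has the partition function \eqref{eq:Z}, and $Z^p_0=1$. Its free energy and its Lyapunov exponent of order $r>0$ are
\[
\lambda_0(p)\coloneqq\liminf_{t\to\infty}\tfrac1t\E[\log Z^p_t],\qquad\lambda_r(p)\coloneqq\liminf_{t\to\infty}\tfrac1{rt}\log\E[(Z^p_t)^r].
\]
In the counterexamples below, the lower limits that we use are limits.
\end{example}

We need two more orders. For a function $g$ on $\Z^d$ let $pg(u)\coloneqq\sum_ip(i)g(u+i)$. We call $g$ periodic if it is invariant under $L\Z^d$ for some $L\geq1$, and then $\langle g\rangle$ denotes its average over $\Z^d/L\Z^d$.

\begin{definition}
For $p,q\in\M(\Z^d)$ we write $p\preceq_{\log}q$ if
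\[
\langle\log qg\rangle\leq\langle\log pg\rangle\quad\text{ for all periodic }g\colon\Z^d\to(0,\infty).
\]
\end{definition}

Finally, let $p,q\in\M(\Z)$ be symmetric and unimodal, that is, non-increasing functions of $|i|$. Then $p$ is majorized by $q$, written $p\preceq_Mq$, if and only if
\begin{align}\label{eq:major}
p([-k,k])\leq q([-k,k])\quad\text{ for all }k\geq0.
\end{align}
Indeed, $p([-k,k])$ is the sum of the $2k+1$ largest weights, and the sum of the $2k+2$ largest is the average of $p([-k,k])$ and $p([-k-1,k+1])$. Condition \eqref{eq:major} is Birnbaum's peakedness order \cite{birnbaum}.

\section{The main results}\label{sec:main}

\subsection{The criterion for the concave order}

\begin{theorem}\label{thm:conv}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $P^1,P^2\in\M(\Sigma)$. Then $Z^1\preceq_{cv}Z^2$ in every model if and only if $P^2\preceq_*P^1$.
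\item Let $p,q\in\M(\Z^d)$ and $t\geq1$. Then $Z^q_t\preceq_{cv}Z^p_t$ for every admissible $\P$ if and only if $p\preceq_*q$.
\end{enumerate}
\end{theorem}

Part (b) answers the question in \cite[Section 5.2]{junk}. For the proof we separate $\mu_2$ from the convolutions of $\mu_1$ by a test function, and scatter distant copies of this function over the group.

\begin{lemma}\label{lem:sep}
Let $G$ be a locally compact, second countable Hausdorff group and let $\mu_1,\mu_2\in\M(G)$ with $\mu_2\not\preceq_*\mu_1$. There exist $c\in\R$ and a random continuous function $V\colon G\to[1,3]$ such that $V(\cdot+y)$ has the law of $V$ for all $y\in G$, and
\[
\P\Big(\int V\dd\mu_1>c\Big)=0<\P\Big(\int V\dd\mu_2>c\Big).
\]
\end{lemma}

\begin{proof}
For $\phi\in C_0(G)$ the function $\widetilde\phi(y)\coloneqq\int\phi(g+y)\mu_1(\dd g)$ belongs to $C_0(G)$, by dominated convergence. So $\rho\mapsto\mu_1*\rho$ is weak-$*$ continuous, and the image of the sub-probability measures is convex and weak-$*$ compact. It does not contain $\mu_2$, since $\mu_2=\mu_1*\rho$ forces $\rho(G)=1$. By the Hahn--Banach theorem and the density of $C_c(G)$ in $C_0(G)$, there are $\eps>0$ and a continuous $\phi\colon G\to[-1,1]$ with compact support $C$ such that
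\[
\int\phi\,\dd\mu_2>m+2\eps,\qquad\text{where }m\coloneqq\max\{0,\sup\widetilde\phi\}.
\]
Choose a compact neighborhood $U$ of $0$ with $\int\phi(g-z)\mu_2(\dd g)>m+2\eps$ for all $z\in U$. Choose a compact $K\supseteq C+U$ with $\mu_1(K),\mu_2(K)\geq1-\eps$. The set $J\coloneqq-C+K$ consists of those $z$ for which $C+z$ meets $K$. It contains $U$ and $-C+C$, and it is contained in $D\coloneqq J-J$.

Take a Poisson process on $G$ whose intensity is a right Haar measure. Keep a point $z$ if no other point, counted with multiplicity, lies in $D+z$. Set
\[
V(g)\coloneqq2+\sum_{z\text{ kept}}\phi(g-z).
\]
The construction commutes with right translations, so the law of $V$ is invariant. The sets $C+z$ with $z$ kept are disjoint because $-C+C\subseteq D$. Hence $1\leq V\leq3$.

At most one kept point lies in $J$. If there is none, then $V=2$ on $K$ and $\int V\dd\mu_1\leq2+\eps$. If there is one, say $z$, then $V-2-\phi(\cdot-z)$ vanishes on $K$ and has modulus at most one. Thus
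\[
\Big|\int V\dd\mu_k-2-\int\phi(g-z)\mu_k(\dd g)\Big|\leq\eps\quad\text{ for }k=1,2.
\]
In both cases $\int V\dd\mu_1\leq c\coloneqq2+m+\eps$. With positive probability the compact set $D+U$ contains exactly one Poisson point and this point lies in $U$. It is then kept, and $\int V\dd\mu_2>c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Sufficiency is Junk's result: if $P^2=P^1*Q$, then $Z^2(\omega)=\int Z^1(\theta^y\omega)Q(\dd y)$ and Jensen's inequality applies. For necessity in (b), suppose that $p\not\preceq_*q$. Let $\xi(1,\cdot)$ be the function $V$ from Lemma \ref{lem:sep} for $(\mu_1,\mu_2)=(q,p)$, and let all other weights equal one. Then $f(z)=-(z-c)_+$ violates \eqref{eq:cv}.

For necessity in (a), enumerate $T_0\coloneqq T\cap\mathbb Q=\{t_1,t_2,\dots\}$. Let $\pi_nx\coloneqq(x_{t_1},\dots,x_{t_n})$ and let $\mu_k^n$ be the image of $P^k$ under $\pi_n$. On $\Omega=C(S^n,[1,3])$ define
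\[
(\theta^y\omega)(g)\coloneqq\omega(g+\pi_ny),\qquad F(\omega,x)\coloneqq\omega(\pi_nx).
\]
Any right invariant law on $\Omega$ makes this a model, with $Z^k=\int\omega\,\dd\mu_k^n$. So Lemma \ref{lem:sep} shows that $\mu^n_2=\mu^n_1*\rho_n$ for some $\rho_n\in\M(S^n)$.

Regard $\rho_n$ as a law on $S^{T_0}$ by setting the other coordinates to $0$. For $n\geq j$, its $j$-th marginal is the law of $-A+B$, where the laws of $A$ and $B$ are the time-$t_j$ marginals of $P^1$ and $P^2$. Hence $(\rho_n)$ is tight. Any limit point $Q$ satisfies $P^2=P^1*Q$ on $S^{T_0}$.

The restriction map $\Sigma\to S^{T_0}$ is an injective measurable homomorphism between standard Borel spaces. It therefore identifies $\Sigma$ with a Borel subgroup of $S^{T_0}$. If $X\sim P^1$ and $Y\sim Q$ are independent, then $X$ and $X+Y$ almost surely lie in this subgroup, and hence so does $Y$. Thus $Q\in\M(\Sigma)$.
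\end{proof}

\begin{remark}
Theorem \ref{thm:conv} is analogous to Boll's theorem in statistics, by which translation experiments are ordered by convolution; see \cite{torgersen}. The separation step is standard in that theory and in group majorization, for which see \cite{mp}.
\end{remark}

\subsection{The criterion for the free energy}

By Theorem \ref{thm:conv}, a weaker hypothesis is possible only if we give up some test functions or some environments. We first keep all environments.

Call $p\in\M(\Z^d)$ \textbf{aperiodic} if the differences of points in its support generate $\Z^d$.

\begin{theorem}\label{thm:log}
For $p,q\in\M(\Z^d)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p\preceq_{\log}q$.
\item For all admissible $\P$ and all $t$ we have $\E[f(Z^q_t)]\leq\E[f(Z^p_t)]$ whenever $f(z)$ is one of
\[
\log(c+z)\ \ (c\geq0),\qquad z^r\ \ (0<r<1),\qquad-z^r\ \ (1<r\leq2).
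\]
\end{enumerate}
They imply the next statement, and are equivalent to it if $p$ and $q$ are aperiodic.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $\lambda_0(q)\leq\lambda_0(p)$ for all admissible $\P$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}]
We first show that every stationary, integrable field $V\geq0$ on $\Z^d$ satisfies
\begin{align}\label{eq:onestep}
\E[\log(c+qV(0))]\leq\E[\log(c+pV(0))].
\end{align}
By monotone convergence we may assume that $c>0$ and that $V\leq C$ for a constant $C$. Let $g_L$ be the $L\Z^d$-invariant function that equals $c+V$ on $B_L\coloneqq\{1,\dots,L\}^d$. For $u\in B_L$,
\[
\big|\log pg_L(u)-\log(c+pV(u))\big|\leq\tfrac Cc\,p(\{i\colon u+i\notin B_L\}).
\]
The average of the right side over $u\in B_L$ tends to zero. By stationarity, $\E\langle\log pg_L\rangle\to\E[\log(c+pV(0))]$. The same holds for $q$, so (i) gives \eqref{eq:onestep}.

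We now exchange the steps one at a time. Let $Z^{(k)}$ be the partition function at time $t$ of the walk whose first $k$ steps have law $p$ and whose other steps have law $q$. Fix $1\leq k\leq t$, and let $X$ be this walk with its $k$-th step replaced by $0$. Set
\[
y^j_s\coloneqq j\1\{s\geq k\},\qquad V(j,\xi)\coloneqq E[F_t(\xi,X+y^j)].
\]
Then $V(j+j',\xi)=V(j,\theta^{y^{j'}}\xi)$, so $V$ is stationary. It is integrable, and $Z^{(k-1)}=qV(0)$ while $Z^{(k)}=pV(0)$. Using \eqref{eq:onestep} for $k=1,\dots,t$ proves (ii) for $\log(c+z)$.

By scaling, there are constants $C_r\in(0,\infty)$ with
\begin{align*}
z^r&=C_r\int_0^\infty\log\big(1+\tfrac zc\big)\,c^{r-1}\dd c&&\text{for }0<r<1,\\
z^r&=C_r\int_0^\infty\Big(\tfrac zc-\log\big(1+\tfrac zc\big)\Big)\,c^{r-1}\dd c&&\text{for }1<r<2.
\end{align*}
The integrands are non-negative and $\E[Z^p_t]=\E[Z^q_t]$. So Tonelli's theorem gives (ii) for these powers. The case $r=2$ follows by letting $r\uparrow2$.
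\end{proof}

\begin{proof}[Proof of the other implications]
Clearly (ii) implies (iii). Fix an $L\Z^d$-invariant $g>0$, and let $U_1,U_2,\dots$ be independent and uniform on $\Z^d/L\Z^d$. The choice $\xi(1,i)=g(i+U_1)$ and $t=1$ shows that (ii) implies (i).

Now assume (iii), with $p$ and $q$ aperiodic. For $m\geq2$ consider the admissible environment
\[
\xi(s,i)\coloneqq\begin{cases}g(i+U_s)&\text{if }s\equiv1\pmod m,\\L^d\,\1\{i\equiv U_s\bmod L\}&\text{if }s\equiv0\pmod m,\\1&\text{otherwise.}\end{cases}
\]
Put $U_0\coloneqq0$. At time $km$ all contributing paths lie in the residue class $U_{km}$. Since the environment is periodic in space,
\[
\frac{Z^p_{(k+1)m}}{Z^p_{km}}=\sum_ip(i)\,g(U_{km}+i+U_{km+1})\,L^dP^p\big(U_{km}+i+X_{m-1}\equiv U_{(k+1)m}\big).
\]
The walk modulo $L$ is irreducible and aperiodic. So $L^dP^p(X_{m-1}\equiv u)\to1$ as $m\to\infty$, uniformly in $u$. The ratio therefore equals $(1+o(1))\,pg(U_{km}+U_{km+1})$, uniformly in $k$ and in the environment. For $km\leq t<(k+1)m$, the ratio $Z^p_t/Z^p_{km}$ lies between two positive constants. It follows that $m\lambda_0(p)\to\langle\log pg\rangle$ as $m\to\infty$. The same holds for $q$, which proves (i).
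\end{proof}

\begin{remark}
There is a parallel in information theory. For additive noise channels, convolution corresponds to degradation, and the ``less noisy'' order is weaker \cite{mp}. That order can be tested with any non-linear operator convex function \cite{mz}. The integral formulas above are the usual representations for this class of functions.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{The random polymer model}

The following conclusions were obtained in \cite[Section 4]{junk} from the convolution condition.

\begin{corollary}\label{cor:app}
Let $p\preceq_{\log}q$ and let $\P$ be admissible. Then $\lambda_r(q)\leq\lambda_r(p)$ for $r\in[0,1)$, and $\lambda_r(q)\geq\lambda_r(p)$ for $r\in(1,2]$. If $\xi$ is i.i.d.\ with positive mean, the limits of the martingales $W_t=Z_t/\E[Z_t]$ satisfy
\[
\P(W^q_\infty>0)>0\quad\implies\quad\P(W^p_\infty>0)>0.
\]
\end{corollary}

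\begin{proof}
The first part is immediate from Theorem \ref{thm:log}. For the second we argue as in \cite{junk}. The variables $W_t^{1/2}$ are bounded in $L^2$, so the inequality $\E[(W^q_t)^{1/2}]\leq\E[(W^p_t)^{1/2}]$ passes to the limit.
\end{proof}

To verify the hypothesis we can use three properties of $\preceq_{\log}$.
\begin{itemize}
\item It is implied by $\preceq_*$, by Jensen's inequality.
\item It is preserved under weak limits, because periodic functions take finitely many values.
\item If $p\preceq_{\log}q$ and $p'\preceq_{\log}q'$, then $p*p'\preceq_{\log}q*p'\preceq_{\log}q*q'$. This follows from $(p*p')g=p(p'g)=p'(pg)$.
\end{itemize}

\subsection{Lazy random walks}

We return to the example from Section \ref{sec:intro}, now with general jumps.

\begin{proposition}\label{prop:lazy}
Let $\sigma\in\M(\Z^d)$ be symmetric and $\ell_a\coloneqq(1-a)\delta_0+a\sigma$. Then $\ell_b\preceq_{\log}\ell_a$ for $0\leq a\leq b\leq\frac12$. If $\sigma$ is the step distribution of simple random walk, the relation fails whenever $\frac12\leq a<b\leq1$.
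\end{proposition}

\begin{proof}
Fix a periodic $g>0$. The function $\Phi(a)\coloneqq\langle\log\ell_ag\rangle$ is concave, so it suffices to show that
\[
\Phi'(\tfrac12)=2-4\Big\langle\frac g{g+\sigma g}\Big\rangle\geq0.
\]
Let $\chi(k)\coloneqq\langle g/(g+g(\cdot+k))\rangle$. A translation by $k$ shows that $\chi(k)+\chi(-k)=1$. By the convexity of $1/x$ and the symmetry of $\sigma$,
\[
\Big\langle\frac g{g+\sigma g}\Big\rangle\leq\sum_k\sigma(k)\chi(k)=\frac12.
\]
For simple random walk take $g(i)=2+(-1)^{i_1+\dots+i_d}$. Then $\Phi(a)=\frac12\log(4-(1-2a)^2)$, which is strictly decreasing on $[\frac12,1]$.
\end{proof}

In particular $\preceq_{\log}$ is strictly weaker than $\preceq_*$. The free energy of the lazy simple random walk is non-decreasing in $a\in(0,\frac12]$ in every admissible environment. By Theorem \ref{thm:conv}, no two of these walks satisfy \eqref{eq:cv} in every admissible environment.

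The lack of a convolution property in discrete time is also noted in \cite{junk2}. There, walks with different drifts are compared for bond disorder, at the price of changing the temperature. For a fixed walk and varying temperature see \cite{nguyen}.

\subsection{Discrete Gaussian steps}

\begin{corollary}
For $\beta>0$ let $\gamma_\beta\in\M(\Z^d)$ be proportional to $e^{-\beta|i|^2}$. Then $\gamma_\beta\preceq_{\log}\gamma_{\beta'}$ for $\beta\leq\beta'$. In particular $\beta\mapsto\lambda_0(\gamma_\beta)$ is non-increasing in every admissible environment.
\end{corollary}

\begin{proof}
Let $u_m\coloneqq e^{-\beta(2m-1)}$. By Jacobi's triple product identity, one coordinate of $\gamma_\beta$ has the generating function
\[
\frac{\sum_{i\in\Z}e^{-\beta i^2}x^i}{\sum_{i\in\Z}e^{-\beta i^2}}=\prod_{m\geq1}\frac{(1+u_mx)(1+u_m/x)}{(1+u_m)^2}.
\]
The $m$-th factor belongs to a lazy nearest-neighbor step with $a=2u_m/(1+u_m)^2$. This number is at most $\frac12$ and decreases in $\beta$. Apply Proposition \ref{prop:lazy} to each factor in each coordinate, convolve, and pass to the limit.
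\end{proof}

By contrast, comparing the zeros of the generating functions shows that $\gamma_\beta\preceq_*\gamma_{\beta'}$ only if $\beta'/\beta$ is an odd integer.

\section{Majorization in i.i.d.\ environments}\label{sec:iid}

In this section $d=1$ and the weights are i.i.d., which excludes periodic examples such as \eqref{eq:parity}. There is good evidence for the conjecture in this setting. Majorization implies \eqref{eq:cv} for $t=1$ by exchangeability, and for all $t$ if the lattice is replaced by a tree \cite[Section 5.3]{junk}. We first prove that it gives the expected inequality for integer moments, and then that it fails for the free energy.

\subsection{Integer moments}

\begin{theorem}\label{thm:integer}
Let $p,q\in\M(\Z)$ be symmetric and unimodal with $p\preceq_Mq$, and let $\xi\geq0$ be i.i.d. Then $\E[(Z^p_t)^n]\leq\E[(Z^q_t)^n]$ for all integers $n,t\geq1$.
\end{theorem}

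The proof encodes a reflection by Ising spins, an idea that goes back to Wolff \cite{wolff}; see \cite{cap} for its use with monotone gradient interactions. The positivity argument is that of Griffiths' first inequality.

\begin{proof}
By monotone convergence we may assume that $\xi$ is bounded. Consider the tree formed by $n$ paths of length $t$ joined at a root $o$, and write $|w|$ for the height of a vertex $w$. Give every edge $e$ its own symmetric unimodal law $p_e$, and consider
\begin{align}\label{eq:tree}
\sum_{h\colon h(o)=0}\Gamma(h)\prod_{e=\{w,w'\}}p_e(h(w)-h(w')),\qquad\Gamma(h)\coloneqq\E\prod_{w\neq o}\xi(|w|,h(w)).
\end{align}
Here $h$ ranges over the integer-valued functions on the vertices. If $p_e=p$ for all $e$, this is $\E[(Z_t^p)^n]$. So it suffices to show that \eqref{eq:tree} does not decrease when the law on one edge $e_0=\{u,v\}$ is changed from $p$ to $q$.

Let $\mathcal W(h)$ be the summand without the factor of $e_0$. It is invariant under translations and reflections of $\Z$. Hence \eqref{eq:tree} equals $\sum_jp_{e_0}(j)\phi(j)$, where
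\[
\phi(j)\coloneqq\sum_{h\colon h(u)=0,\ h(v)=j}\mathcal W(h)
\]
is bounded and symmetric. We show that $\phi(j)\geq\phi(j+1)$ for $j\geq0$. Then $\phi$ is a constant plus a non-negative combination of the functions $\1_{[-k,k]}$, and \eqref{eq:major} finishes the proof.

Fix $j\geq0$ and let $\bar x\coloneqq2j+1-x$. Encode $h$ by $g\coloneqq\min(h,\bar h)\leq j$ and by signs $\tau$, with $\tau_w=1$ if $h(w)=g(w)$ and $\tau_w=-1$ otherwise. Write $\mathcal W_g(\tau)$ for $\mathcal W(h)$. Since $\mathcal W_g(-\tau)=\mathcal W_g(\tau)$,
\[
\phi(j)-\phi(j+1)=\frac12\sum_{g\colon g(u)=0,\ g(v)=j}\ \sum_\tau\tau_u\tau_v\,\mathcal W_g(\tau).
\]
Every monomial in the signs has a non-negative sum over $\tau$. So it is enough to check that each factor of $\mathcal W_g$ is a polynomial in $\tau$ with non-negative coefficients.

Consider an edge $e=\{w,w'\}$ with $g(w)=x$ and $g(w')=y$. Its factor is
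\[
\tfrac12\big(p_e(x-y)+p_e(x-\bar y)\big)+\tfrac12\big(p_e(x-y)-p_e(x-\bar y)\big)\tau_w\tau_{w'}.
\]
Both coefficients are non-negative because $|x-y|\leq|x-\bar y|$. For the last factor put $\xi^\pm(s,x)\coloneqq\frac12(\xi(s,x)\pm\xi(s,\bar x))$ for $x\leq j$. Then
\[
\Gamma(h)=\E\prod_{w\neq o}\Big(\xi^+(|w|,g(w))+\tau_w\,\xi^-(|w|,g(w))\Big).
\]
Each coefficient is the expectation of a monomial in the variables $\xi^\pm$. If some $\xi^-(s,x)$ appears with an odd power, the expectation vanishes, as we see by exchanging $\xi(s,x)$ and $\xi(s,\bar x)$. Otherwise the monomial is non-negative.
\end{proof}

\subsection{A counterexample for the free energy}

\begin{theorem}\label{thm:counter}
For every $r\in[0,1)$ there exist finitely supported, symmetric and unimodal $p,q\in\M(\Z)$, and an i.i.d.\ environment taking three positive values, such that
\[
p\preceq_Mq\qquad\text{and}\qquad\lambda_r(p)<\lambda_r(q).
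\]
In particular $Z^q_t\preceq_{cv}Z^p_t$ fails for all large $t$.
\end{theorem}

The mechanism is as follows. Suppose that $p$ is a high peak flanked by two low plateaus, and that obstacles block the peak. A site at the inner edge of a plateau then shares its future with fewer competitors than a site in the middle. So moving mass to the inner edge reduces the risk, although it makes the walk more peaked.

Lemma \ref{lem:local} makes this precise. It concerns a rare event during the first two steps, and three more lemmas are needed to turn it into a statement about typical environments at large times.

Fix $r\in(0,1)$. It is convenient to drop the normalization of the steps. A \textbf{profile} is a non-zero, finitely supported, symmetric and unimodal function $\Z\to\R_+$. Two profiles $(p,q)$ form an \textbf{ordered pair} if they have the same mass and satisfy \eqref{eq:major}. Adding the same profile to both preserves this property. We still define $Z^p_t$ by the sum in \eqref{eq:Z}. Normalizing an ordered pair changes both of its exponents by the same constant. We often use the inequality $(x+y)^r\leq x^r+y^r$.

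Let $\zeta$ be an i.i.d.\ environment with values in $\{0,1\}$ and $\P(\zeta(s,i)=0)=\eps$. Sites of weight $0$ are called closed. Let $Z^p_k$ and $\widehat Z^p_k$ be the partition functions in two independent copies of $\zeta$, and define
\[
b_n(p)\coloneqq\E\Big[\Big(\sum_{k=0}^nZ^p_k\,\widehat Z^p_{n-k}\Big)^r\Big],\qquad B_z(p)\coloneqq\sum_{n\geq0}z^nb_n(p).
\]

\begin{lemma}\label{lem:local}
There exist $\eps\in(0,1)$, $z\in(0,\frac17)$ and an ordered pair $(p,q)$, supported in $[-4,4]$ and of mass at most $6$, such that $B_z(p)<B_z(q)<\infty$.
\end{lemma}

\begin{proof}
Let $I\coloneqq\{\pm2,\pm3,\pm4\}$, $v(\pm2)\coloneqq2$ and $v(\pm3)=v(\pm4)\coloneqq-1$. For $\eta\in(0,\frac12]$ and $s\in[0,\frac12]$ set
\[
q_s\coloneqq\1_{\{-1,0,1\}}+\eta(1+sv)\1_I.
\]
Then $(q_0,q_s)$ is an ordered pair of mass $3+6\eta$. We abbreviate $b_n(q_s)$ to $b_n$, and a dot denotes the derivative at $s=0$.

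We have $b_0=1$. The quantity $b_1$ is a smooth symmetric function of the nine weights $q_s(i)$. Since $q_0$ is constant on $I$ and $\sum_Iv=0$, we get $\dot b_1=0$. We now choose $\eps$ and $\eta$ such that $\dot b_2>0$. Expand
\[
Z_2+Z_1\widehat Z_1+\widehat Z_2=R_0+\eta R_1(s)+\eta^2R_2(s).
\]
The coefficients are non-negative and depend on finitely many sites. Whether they vanish does not depend on $s$. As $\eta\to0$, configurations with $R_0>0$ contribute $O(\eta)$ to $\dot b_2$, and those with $R_0=R_1=0$ contribute $O(\eta^{2r})$. Hence
\begin{align}\label{eq:D}
\lim_{\eta\to0}\frac{\dot b_2}{r\eta^r}=D(\eps)\coloneqq\E\big[R_1(0)^{r-1}\dot R_1;\ R_0=0<R_1(0)\big].
\end{align}

Let $\mathcal C$ be the event that the three central sites $(1,i)$, $|i|\leq1$, are closed in both copies. It has probability $\eps^6$ and implies $R_0=0$. Suppose that $R_0=0$ and that in some copy exactly $k\geq1$ central sites are open. Their at least $k+2$ neighbors at time $2$ must be closed, so this copy has at least five closed sites. The other copy has at least three. Thus $\P(\{R_0=0\}\setminus\mathcal C)=O(\eps^8)$.

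On $\mathcal C$ the product $Z_1\widehat Z_1$ contributes only to $R_2$, so
\[
R_1(s)=\sum_{\text{both copies}}\ \sum_{i\in I}(1+sv(i))\,\zeta(1,i)\sum_{|j-i|\leq1}\zeta(2,j).
\]
If no site in this formula is closed, then $R_1(0)=36$ and $\dot R_1=0$. If only $(1,i)$ is closed, in one copy, then $R_1(0)=33$ and $\dot R_1=-3v(i)$. These contributions cancel when summed over $i\in I$. If only $(2,j)$ is closed, in one copy, the values are
\[
\begin{array}{c|ccccc}
|j|&1&2&3&4&5\\\hline
R_1(0)&35&34&33&34&35\\
\dot R_1&-2&-1&0&2&1
\end{array}
\]
Summing over both signs of $j$ and both copies gives
\[
D(\eps)=4\big(34^{r-1}-35^{r-1}\big)\eps^7+O(\eps^8).
\]
Since $r<1$, we can fix $\eps$ with $D(\eps)>0$. By \eqref{eq:D} we can then fix $\eta$ with $\dot b_2>0$.

Finally, $\sum_kZ_k\widehat Z_{n-k}$ is a homogeneous polynomial of degree $n$ in the weights $q_s(i)$, with non-negative coefficients. Since $|\partial_sq_s|\leq2q_s$, we have for all $s\in[0,\frac12]$
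\[
b_n\leq(n+1)6^n\qquad\text{and}\qquad|\partial_sb_n|\leq2nb_n.
\]
So for $z<\frac17$ the series $B_z(q_s)$ converges and can be differentiated termwise. Its derivative at $s=0$ is $z^2\dot b_2+O(z^3)$. Fix $z$ so small that this is positive, and take $(p,q)=(q_0,q_s)$ with $s>0$ small.
\end{proof}

\begin{remark}
With one copy instead of two, the same computation gives $2(16^{r-1}-17^{r-1})\eps^4+O(\eps^5)$ in place of $D(\eps)$. So \eqref{eq:cv} already fails at $t=2$, for Bernoulli obstacles and steps in $\{-4,\dots,4\}$.
\end{remark}

Next we pass to point-to-point partition functions. In the environment $\zeta$, omitting the weight of the endpoint, define for $n\geq1$
\begin{gather*}
Y^p_n(y)\coloneqq\sum_{x_0=0,\,x_1,\dots,x_{n-1},\,x_n=y}\ \prod_{s=1}^np(x_s-x_{s-1})\prod_{s=1}^{n-1}\zeta(s,x_s),\\
a_n(p)\coloneqq\sum_y\E[Y^p_n(y)^r],\qquad A_z(p)\coloneqq\sum_{n\geq1}z^na_n(p).
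\end{gather*}

\begin{lemma}\label{lem:p2p}
With $\eps$ and $z$ from Lemma \ref{lem:local}, there is an ordered pair $(p,q)$ such that $A_z(p)<A_z(q)<\infty$.
\end{lemma}

\begin{proof}
Let $p$ be either profile from Lemma \ref{lem:local}. Set $p_N\coloneqq p+w\1_{[-N,N]}$ with $w\coloneqq N^{-2/(1+r)}$, so that $Nw\to0$ and $Nw^r\to\infty$. It suffices to show that
\begin{align}\label{eq:AB}
\lim_{N\to\infty}\frac{A_z(p_N)}{2Nw^r}=zB_z(p).
\end{align}
Expand the product of the step weights, and call a step long if it uses the summand $w\1_{[-N,N]}$. Fix $n$ and write $Y^{p_N}_n=Y^0+Y^1+Y^{\geq2}$ according to the number of long steps.

We have $\sum_y\E[Y^0(y)^r]=a_n(p)=o(Nw^r)$. Moreover $\sum_yY^{\geq2}(y)=O((Nw)^2)$, and at most $2nN+1$ terms are non-zero. By H\"older's inequality,
\[
\sum_y\E[Y^{\geq2}(y)^r]=O\big(N^{1-r}(Nw)^{2r}\big)=o(Nw^r).
\]

Now consider $Y^1(y)$ for $8n<|y|\leq N-4n$. If the long step is the $(k+1)$-st, the path consists of $k$ steps forward from $(0,0)$ and $n-1-k$ steps backward from $(n,y)$. Any two such pieces can be joined by a long step. The forward pieces stay within distance $4n$ of $0$ and the backward pieces within distance $4n$ of $y$, so they use disjoint parts of the environment. Therefore $Y^1(y)$ has the law of $w\sum_{k=0}^{n-1}Z^p_k\widehat Z^p_{n-1-k}$. There are only $O(1)$ other $y$ for which $Y^1(y)$ can be non-zero, and for these $Y^1(y)=O(w)$. Altogether,
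\[
a_n(p_N)/(2Nw^r)\to b_{n-1}(p).
\]

For large $N$ the mass of $p_N$ is at most $7$. H\"older's inequality then gives, for all $n$,
\[
a_n(p_N)\leq(8n+1)^{1-r}6^{nr}+(2nN+1)^{1-r}\big(n7^{n-1}(2N+1)w\big)^r\leq Cn7^nNw^r,
\]
with $C$ independent of $n$ and $N$. Since $z<\frac17$, dominated convergence proves \eqref{eq:AB}.
\end{proof}

To reach large times we use standard finite-volume bounds, in the spirit of \cite{cv}. Let $p$ be a profile supported in $[-K,K]$. Let the environment be i.i.d.\ and bounded away from $0$ and $\infty$, and put $m_t\coloneqq\E[(Z^p_t)^r]$. Decompose $Z_{t+s}=\sum_yZ_t(y)Z_s^{(t,y)}$ according to the position at time $t$. The variables $Z_s^{(t,y)}$ have the law of $Z_s$ and are independent of the first $t$ layers.

Jensen's inequality for the weights $Z_t(y)/Z_t$ shows that $\log m_t$ and $\E[\log Z_t]$ are superadditive. Subadditivity of $x^r$ gives $m_{t+s}\leq(2Kt+1)m_tm_s$. Hence $\lambda_r(p)$ and $\lambda_0(p)$ are limits, and for all $t\geq1$
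\begin{align}\label{eq:finite}
m_t\leq e^{tr\lambda_r(p)}\leq(2Kt+1)m_t,\qquad\tfrac1t\E[\log Z^p_t]\leq\lambda_0(p)\leq\lambda_r(p).
\end{align}

\begin{lemma}\label{lem:lyap}
There exist an ordered pair $(p,q)$, a number $L>1$ and an i.i.d.\ environment with values in $\{1/L,1,L\}$ such that $\lambda_r(p)<\lambda_r(q)$.
\end{lemma}

\begin{proof}
Take $(p,q)$ from Lemma \ref{lem:p2p} and choose $h>0$ with $hA_z(p)<1<hA_z(q)$. Mark each site with probability $hL^{-r}$, independently of each other and of $\zeta$. Let $\xi=L$ on marked sites and $\xi=\max\{\zeta,1/L\}$ elsewhere.

Fix $t$ and let $L\to\infty$. Only finitely many sites can be reached by time $t$. The probability that the marked ones among them form a given set $\Lambda$ is $(1+o(1))(hL^{-r})^{|\Lambda|}$. Given this event, $L^{-|\Lambda|}Z^p_t$ converges boundedly to the total weight of the paths that visit every point of $\Lambda$, computed with weight $1$ on $\Lambda$ and $\zeta$ elsewhere.

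This limit vanishes if two points of $\Lambda$ have the same time coordinate. Otherwise it is a product of independent factors: one of type $Y^p_n(y)$ for each point of $\Lambda$, and a partition function with free endpoint after the last point. Summing over $\Lambda$ gives
\[
\lim_{L\to\infty}\E[(Z^p_t)^r]=u_t(p)\coloneqq\sum_{k\geq0}\ \sum_{\substack{n_1,\dots,n_k\geq1,\ n\geq0\\n_1+\dots+n_k+n=t}}h^ka_{n_1}(p)\cdots a_{n_k}(p)\,c_n(p),
\]
where $c_n(p)\coloneqq\E[Z^p_n(\zeta)^r]$. The same holds for $q$. Note that $c_0=1$, and $c_n\leq a_n$ for $n\geq1$.

For $p$ we obtain $\sum_tz^tu_t(p)\leq(1+A_z(p))/(1-hA_z(p))<\infty$. For $q$ there is $z'<z$ with $hA_{z'}(q)>1$, and then $\sum_t(z')^tu_t(q)=\infty$. Letting first $L\to\infty$ and then $t\to\infty$ in \eqref{eq:finite}, we find
\begin{align*}
\limsup_{L\to\infty}r\lambda_r(p)&\leq\limsup_{t\to\infty}\tfrac1t\log u_t(p)\leq-\log z,\\
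\liminf_{L\to\infty}r\lambda_r(q)&\geq\limsup_{t\to\infty}\tfrac1t\log u_t(q)\geq-\log z'.
\end{align*}
So every large $L$ has the required property.
\end{proof}

The exponent $\lambda_r$ is governed by atypically good environments. In the last step we add very long jumps, which let the polymer find such regions inside a typical environment.

\begin{lemma}\label{lem:quenched}
Let $\xi$ be i.i.d.\ with values in $[1/L,L]$, where $L>1$, and let $p$ be a profile of mass one. Set $\widetilde p_N\coloneqq p+w\1_{[-N,N]}$ with $w\coloneqq(N\log N)^{-1/r}$. Then
\[
\limsup_{N\to\infty}\lambda_0(\widetilde p_N)=\lambda_r(p).
\]
\end{lemma}

\begin{proof}[Proof of ``$\leq$'']
Let $p$ be supported in $[-K,K]$ and $m_n\coloneqq\E[(Z^p_n)^r]$. As before, call a step long if it uses the second summand. A path with $k$ long steps splits into stretches of lengths $n_0,\dots,n_k\geq0$ without long steps.

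Fix these lengths and the endpoints of all stretches. The total weight of the corresponding paths is a product of independent factors: a point-to-point partition function for each stretch, and a factor at most $wL$ for each long step. Subadditivity of $x^r$ gives
\[
\E\big[(Z^{\widetilde p_N}_t)^r\big]\leq\sum_{k\geq0}\ \sum_{n_0+\dots+n_k+k=t}\delta_N^k\prod_{j=0}^k(2Kn_j+1)m_{n_j},
\]
where $\delta_N\coloneqq(2N+1)(wL)^r\to0$. Let $0<x<e^{-r\lambda_r(p)}$. By \eqref{eq:finite}, $H\coloneqq\sum_{n\geq0}(2Kn+1)m_nx^n$ is finite. For all large $N$ we thus have
\[
\sum_tx^t\,\E\big[(Z^{\widetilde p_N}_t)^r\big]\leq\sum_{k\geq0}H^{k+1}(x\delta_N)^k<\infty.
\]
Hence $r\lambda_0(\widetilde p_N)\leq r\lambda_r(\widetilde p_N)\leq-\log x$. Now let $x\uparrow e^{-r\lambda_r(p)}$.
\end{proof}

\begin{proof}[Proof of ``$\geq$'']
The variable $Z^p_n$ lies in one of the $2n+1$ intervals $[L^j,L^{j+1})$ with $|j|\leq n$. So there is $c\in[L^{-n},L^n]$ such that $\pi\coloneqq\P(Z^p_n\geq c)$ satisfies
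\begin{align}\label{eq:level}
\pi\,(Lc)^r\geq m_n/(2n+1).
\end{align}
In particular $\log(1/\pi)=O(n)$. Let $k\coloneqq\lceil n/\pi\rceil$ and $N\coloneqq k(2Kn+1)$. Then $N\to\infty$ as $n\to\infty$, and $\log w=\frac1r\log\pi+O(\log n)$.

For $i=1,\dots,k$ let $Z^{(i)}$ be the $n$-step partition function of $p$ started from the site $(1,i(2Kn+1))$. These are independent copies of $Z^p_n$. Each starting site can be reached by one long step, so
\[
Z^{\widetilde p_N}_{n+1}\geq\frac wL\max_{i\leq k}Z^{(i)}.
\]
The maximum is always at least $L^{-n}$. It is at least $c$ except with probability $(1-\pi)^k\leq e^{-n}$. By \eqref{eq:finite} and \eqref{eq:level},
\[
(n+1)\lambda_0(\widetilde p_N)\geq\log\frac wL+\log c-2ne^{-n}\log L\geq\frac1r\log m_n-O(\log n).
\]
Divide by $n+1$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $r\in(0,1)$ normalize the pair from Lemma \ref{lem:lyap}. For $r=0$ start from such a normalized pair with $\lambda_{1/2}(p)<\lambda_{1/2}(q)$. By Lemma \ref{lem:quenched}, applied with exponent $\frac12$, there is an $N$ with $\lambda_0(\widetilde p_N)<\lambda_0(\widetilde q_N)$. The pair $(\widetilde p_N,\widetilde q_N)$ is ordered, and we normalize it.
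\end{proof}

\section{Outlook}\label{sec:outlook}

Consider the relation ``$Z^q_t\preceq_{cv}Z^p_t$ for all $t$ and all integrable i.i.d.\ environments'' on symmetric unimodal laws. By Theorem \ref{thm:counter} it does not follow from $p\preceq_Mq$. It also does not imply $p\preceq_*q$.

To see this, let $X$ have law $q=\frac15(1,3,1)$, and let $p$ be the law of $3X+U$ with $U$ independent and uniform on $\{-1,0,1\}$. Dilating the steps does not change the law of the partition function in an i.i.d.\ environment, so the relation holds by Junk's theorem. But $p\not\preceq_*q$, because $1+3x+x^2$ does not divide $(1+3x^3+x^6)(1+x+x^2)$. We do not know an explicit description of this intermediate order.

Among the exponents $r\geq0$, Theorems \ref{thm:integer} and \ref{thm:counter} leave one range undecided.

\begin{question}
Does the inequality of Theorem \ref{thm:integer} hold for non-integer exponents $r>1$?
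\end{question}

Finally, it is suggested in \cite[Section 5.2]{junk} that, among Bernoulli obstacles, the free energy of the steps $p_\alpha(i)\propto e^{-|i|^\alpha}$ decreases in $\alpha$. For $\alpha<\alpha'$ the ratio $p_\alpha/p_{\alpha'}$ is non-decreasing in $|i|$, so $p_\alpha\preceq_Mp_{\alpha'}$. Theorem \ref{thm:integer} therefore shows that all positive integer moments are non-decreasing in $\alpha$. The statement about the free energy remains open, and Theorem \ref{thm:counter} shows that majorization and independence alone cannot prove it.

\end{document}
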